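# Fermi's golden rule for semiclassical resonances at degenerate energy-level crossings in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the resonances of $2\times2$ semiclassical matrix Schrödinger operators on $\mathbb R^n$, $n\ge1$, at energies where a bounded energy surface meets a non-trapping one. We prove that each resonance in a strip of size $O(h)$ has width $O(h^{(m+3)/(m+1)})$, where $m$ is the maximal contact order of the trajectories with the crossing. Under a measure-zero condition on returning trajectories, the mean width is asymptotic to an explicit constant times $h^{(k+3)/(k+1)}$, where $k\le m$ is the contact order of the potentials. For $n=1$ we determine each resonance modulo $O(h^{(m+5)/(m+1)}|\log h|^4)$, uniformly on a fixed energy interval and with crossings at turning points allowed. This extends and sharpens a one-dimensional theorem of Assal, Fujiié and Higuchi.

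## 1. Introduction

In the Born–Oppenheimer approximation, molecular predissociation is modelled by the operator
$$
P=\begin{pmatrix}P_1&hU\\ hU^*&P_2\end{pmatrix},\qquad P_j=-h^2\Delta+V_j(x),\qquad U=r_0(x)+i\,r_1(x)\cdot hD_x \tag{1.1}
$$
on $L^2(\mathbb R^n;\mathbb C^2)$. Put $p_j=|\xi|^2+V_j(x)$. We work at energies where the trajectories of $p_1$ are bounded and those of $p_2$ escape. The eigenvalues of $P_1$ then turn into resonances $z$ of $P$, and the problem is to find their widths $|\operatorname{Im}z|$ as $h\to0^+$.

When the two energy surfaces are disjoint, the widths are exponentially small. This case has been studied in any dimension [Kl, GM, MS]. When they meet, all the width asymptotics for (1.1) that we know of concern $n=1$. Fujiié, Martinez and Watanabe treated transversal potentials at the crossing level [FMW1, FMW2] and above it [FMW3]. Assal, Fujiié and Higuchi [AFH1] allowed finitely many crossings of maximal contact order $m$, none at a turning point. In an energy window of size $O(h)$ they proved
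$$
\operatorname{Im}z=-\mathcal D(E;h)\,h^{\frac{m+3}{m+1}}+O\big(h^{\frac{m+3}{m+1}+\min(\frac13,\frac1{m+1})}\big), \tag{1.2}
$$
with an explicit bounded coefficient $\mathcal D$. They later treated an analytic model with one tangential crossing at a turning point, with a remainder $O(h^{(m+4)/(m+1)})$ at best [AFH2]. Louatron [Lo] studied interactions that vanish at the crossing. Higuchi, Louatron and Taira [HLT] obtained the underlying transfer matrix for general one-dimensional pseudodifferential systems.

The purpose of this paper is to remove the restriction on the dimension and to improve (1.2). Theorem 1 shows that the exponent $(m+3)/(m+1)$ bounds the widths in every dimension. Theorem 2 gives the asymptotics of the mean width. For $n\ge2$ its exponent is strictly larger, because trajectories tangent to the hypersurface $\{V_1=V_2\}$ always exist but do not contribute to the mean. For $n=1$, Theorem 3 improves the relative error in (1.2) to $h^{2/(m+1)}|\log h|^4$. For instance, when $m=1$ the remainder $O(h^{7/3})$ becomes $O(h^3|\log h|^4)$.

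Finite transfer matrices are not available for $n\ge2$. Nor can the eigenvalues of $P_1$ be perturbed one at a time, since their mean spacing is of order $h^n$. We instead estimate the interaction between spectral windows of $P_1$ and $P_2$, both in operator norm and in Hilbert–Schmidt norm. The first estimate bounds the individual widths. Together, the two estimates show that a perturbation determinant is governed by its linear term, which is the golden rule.

Several ideas come from elsewhere. The reduction to an effective matrix is the usual Feshbach–Grushin method [SZ]. The model for a theorem on mean imaginary parts is Sjöstrand's work on damped waves [Sj]. Folding canonical relations enter as they do in restriction estimates for quasimodes [HT]. Our measure-zero condition plays the same role as the one in [DG]. For transversal potentials, the constant we find is the one predicted by the Landau–Zener formula [LL, §90].

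Section 2 contains the assumptions, the results and an example. Section 3 proves the interaction estimates (Theorems 4 and 5), which involve only the scalar operators. Section 4 deduces the results on resonances.

## 2. Assumptions and main results

### 2.1. Precise assumptions

Fix an interval $J=[E_-,E_+]$. Write $\kappa_j^t=\exp(tH_{p_j})$ and $W=V_2-V_1$.

**Assumption 1.** The functions $V_1,V_2,r_0$ and the vector field $r_1$ are real and smooth on $\mathbb R^n$. They have bounded holomorphic extensions to $\Sigma=\{|\operatorname{Im}x|<c_0|\operatorname{Re}x|,\ |\operatorname{Re}x|>R_0\}$. Each $V_j$ has a limit at infinity in each component of $\Sigma$.

**Assumption 2.** The limits of $V_1$ exceed $E_+$, and those of $V_2$ lie outside $J$. Every trajectory in $p_2^{-1}(J)$ tends to infinity as $t\to\pm\infty$.

Thus $K=\{V_1\le E_+\}$ is compact. We fix $\chi_K\in C_0^\infty(\mathbb R^n;[0,1])$ equal to $1$ near $K$.

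Resonances are defined by analytic distortion [Hu, DZ]. Let $q$ be smooth and non-decreasing, with $q=0$ on $(-\infty,1]$, $q>0$ on $(1,\infty)$ and $q=1$ on $[2,\infty)$. For $R$ large and $\theta>0$ small, a subscript $\theta$ denotes the distortion of an operator along $x\mapsto(1+i\theta q(|x|/R))x$. For a compact interval $I\subset\operatorname{int}J$ and a fixed $L>0$, set
$$
\mathcal R=I+i[-Lh,Lh].
$$
The resonances in $\mathcal R$ are the eigenvalues of $P_\theta$ there, counted with algebraic multiplicity. They do not depend on the distortion, and they satisfy $\operatorname{Im}z\le0$. Their set is denoted by $\operatorname{Res}(P)$.

The *crossing set* is $\mathcal V=\{p_1=p_2\in J\}$. The *contact order* at $\rho\in\mathcal V$ is
$$
m_\rho=\max_{j=1,2}\ \inf\{l\ge1:\ H_{p_j}^lW(\rho)\ne0\}\in\mathbb N\cup\{\infty\}.
$$
Since $H_{p_1}^lW=H_{p_1}^lp_2$ and $H_{p_2}^lW=-H_{p_2}^lp_1$, this agrees with the definition in [AFH1].

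**Assumption 3.** The set $K\cap\{W=0\}$ is non-empty and is covered by finitely many disjoint open sets $O_i$, each of which meets it. In $O_i$ one has
$$
W=w\,s^{k_i},
$$
where $k_i\ge1$ is an integer, $w$ and $s$ are smooth, $w\neq0$, and $|\nabla s|=1$ on $S_i=\{s=0\}$. If $k_i\ge2$, then $m_\rho<\infty$ at every $\rho\in\mathcal V$ over $S_i$.

No condition on the contact order is imposed where $k_i=1$. Set $m_\rho^*=m_\rho$ where $k_i\ge2$, and $m_\rho^*=\min(m_\rho,3)$ where $k_i=1$. Define
$$
m=\max_{\mathcal V}m^*_\rho,\qquad k=\max_ik_i .
$$
By compactness, $k\le m<\infty$. The hypotheses of [AFH1] at an energy $E_0$ imply Assumptions 1–3 for a small interval $J$ around $E_0$, and then $m=k$ is the maximal contact order of that paper.

The normal velocity $\nu=2\xi\cdot\nabla s=H_{p_j}s$ is the same for both flows. Points of $\mathcal V$ with $\nu=0$ are called *glancing*. For $n=1$ they are the crossings at turning points. For $n\ge2$ they exist over every $S_i$, so that $m\ge2k$.

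The last assumption is used only for the constant in Theorem 2.

**Assumption 4.** The set of $\rho\in\mathcal V$ such that $\kappa_1^t\rho=\kappa_2^t\rho$ for some $t\ne0$ is null for $dS(x)\,d\xi$, where $dS$ is the surface measure on $\bigcup S_i$.

### 2.2. Main results

**Theorem 1.** *Under Assumptions 1–3, for small $h$, every $z\in\operatorname{Res}(P)\cap\mathcal R$ satisfies*
$$
|\operatorname{Im}z|\le Ch^{\frac{m+3}{m+1}},\qquad \operatorname{dist}(z,\operatorname{spec}P_1)\le Ch^{\frac{m+3}{m+1}}|\log h|^2. \tag{2.1}
$$
*Moreover,*
$$
\#\big(\operatorname{Res}(P)\cap\mathcal R\big)=(2\pi h)^{-n}\big(\operatorname{vol}p_1^{-1}(I)+o(1)\big). \tag{2.2}
$$

In particular, if $\nabla W\neq0$ on $K\cap\{W=0\}$, the widths are always $O(h^{3/2})$. They are $O(h^{5/3})$ if all tangencies are quadratic.

Let $\mathcal V_k$ be the part of $\mathcal V$ over the $S_i$ with $k_i=k$. Equip it with the finite measure
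$$
d\mu=2c_k^2\,\Gamma\Big(\frac{k+2}{k+1}\Big)^2\Big(\frac{k+1}{|w|}\Big)^{\frac2{k+1}}|\nu|^{\frac{1-k}{k+1}}\,dS(x)\,d\xi, \tag{2.3}
$$
where $c_k=1$ for odd $k$ and $c_k=\cos\frac{\pi}{2(k+1)}$ for even $k$. For $k=1$ this is $\pi\,\delta(W)\,dx\,d\xi$. We write $U(x,\xi)=r_0(x)+ir_1(x)\cdot\xi$.

**Theorem 2.** *Under Assumptions 1–4,*
$$
\sum_{z\in\operatorname{Res}(P)\cap\mathcal R}|\operatorname{Im}z|=(2\pi h)^{-n}\,h^{\frac{k+3}{k+1}}\Big(\int_{\mathcal V_k\cap p_1^{-1}(I)}|U|^2\,d\mu+o(1)\Big). \tag{2.4}
$$
*Under Assumptions 1–3 alone, the sum is $O(h^{\frac{k+3}{k+1}-n})$.*

Dividing (2.4) by (2.2) gives the mean width. For $n\ge2$ we make no claim about the asymptotics of an individual width.

Now let $n=1$. We say that $V_1$ has a *simple well* if, for each $E\in J$, the set $\{V_1\le E\}$ is a non-empty interval with $V_1'\ne0$ at its ends. Let $\mathcal A(E)=\oint_{p_1=E}\xi\,dx$.

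Suppose for the moment that there is no glancing point. Near a crossing point $\rho=(x_\rho,\xi_\rho)$ of energy $E$, the curve $p_j^{-1}(E)$ is the graph of $\xi_j(x)=(\operatorname{sgn}\xi_\rho)\sqrt{E-V_j(x)}$. Choose a base point on $p_1^{-1}(E)$, and one on the incoming end of each trajectory $\gamma\subset p_2^{-1}(E)$. Let $\mathcal S_j(x)$ be the integral of $\xi\,dx$ along the flow from the base point to $(x,\xi_j(x))$, minus $\pi h/2$ for each turning point passed. With a fixed cutoff $\chi_\rho$ of small support, equal to $1$ near $x_\rho$, put
$$
\mathscr P_\rho(E;h)=\int\chi_\rho(x)\,\frac{\overline{U(x,\xi_1(x))}}{2\sqrt{\xi_1(x)\xi_2(x)}}\;e^{i(\mathcal S_1(x)-\mathcal S_2(x))/h}\,dx .
$$

**Theorem 3.** *Let $n=1$, let Assumptions 1–3 hold, and let $V_1$ have a simple well. There is $c>0$ such that, for small $h$ and every eigenvalue $E\in I$ of $P_1$, the disc $|z-E|\le ch$ contains exactly one resonance $z_h(E)$. If $\varphi$ is the normalized eigenfunction and $g=\chi_KU^*\varphi$, then, uniformly in $E$,*
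$$
z_h(E)=E-h^2\big\langle(P_2-E-i0)^{-1}g,g\big\rangle+O\big(h^{\frac{m+5}{m+1}}|\log h|^4\big). \tag{2.5}
$$
*If in addition there is no glancing point, then*
$$
\operatorname{Im}z_h(E)=-\frac{h}{2\mathcal A'(E)}\sum_\gamma\Big|\sum_{\rho\in\gamma\cap\mathcal V}\mathscr P_\rho(E;h)\Big|^2+O\big(h^{\frac{m+5}{m+1}}|\log h|^4\big). \tag{2.6}
$$

By (2.1), applied to a slightly larger interval, every resonance in $\mathcal R$ is of this form. Keeping only the first stationary phase term of each $\mathscr P_\rho$ gives a formula of the form (1.2). When $m=1$ that term has relative accuracy $O(h)$, which yields the remainder $O(h^3|\log h|^4)$ announced above.

Two points in the earlier work are not superseded. The bound on $|z_h(E)-E|$ in [AFH1] has no logarithm, and the results of [Lo] are finer than (2.5) when $U$ vanishes at all the crossing points.

### 2.3. Example

Let $n\ge2$, $k\ge1$, $J\subset(0,\infty)$ and $V_2=0$. Let $V_1=(|x|^2-1)^k$ on a large ball. Outside this ball, let $V_1$ be greater than $E_+$ and eventually constant. Then $\mathcal V=\{|x|=1,\ |\xi|^2\in J\}$ and
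$$
H_{p_j}^2|x|^2=8|\xi|^2-4x\cdot\nabla V_j .
$$
Hence Assumptions 1–3 hold with $m=2k$, except that $m=3$ when $k=1$ and $1\in J$.

Assumption 4 holds too. If $\kappa_1^t\rho=\kappa_2^t\rho$ with $\rho\in\mathcal V$ and $t\ne0$, conservation of energy puts the endpoint over the unit sphere. Therefore $t=t(\rho)=-x\cdot\xi/|\xi|^2$. The map $\rho\mapsto\kappa_1^{t(\rho)}\rho-\kappa_2^{t(\rho)}\rho$ is real analytic on the connected manifold $\mathcal V$, so it suffices to see that it is not identically zero.

Suppose it vanishes at a point where $t(\rho)\ne0$ is small. Equality of the momenta gives $\int_0^{t}(|x|^2-1)^{k-1}x\,d\tau=0$ along the trajectory of $p_1$. On this short arc $x$ is nearly constant. If $k\ge2$, then $|x|^2-1$ is strictly convex in $\tau$ and vanishes at both ends, so it has constant sign. The integral therefore cannot vanish.

For $k=1$ and $U=1$, formulas (2.2)–(2.4) show that the mean width, divided by $h^2$, tends to
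$$
\pi\,\Gamma(n)\,\Gamma(n/2)^{-2}\,E^{n/2-1}(1+E)^{1-n}
$$
when $h\to0$ and then $I$ shrinks to a point $E$.

## 3. Interaction through the crossing set

### 3.1. Estimates and asymptotics for the interaction

We use the standard semiclassical calculus [DS, Zw] with the left quantization $\operatorname{Op}$. The Hilbert–Schmidt and Schatten $4$-norms are $\|\cdot\|_2$ and $\|\cdot\|_4$. Constants in $\lesssim$ are independent of $h$, of the spectral parameters, and of the scales $\Lambda_j,d,\sigma$ below. We fix $\chi\in C_0^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$, and we set
$$
\varepsilon=h^{\frac1{m+1}},\qquad\varepsilon_0=h^{\frac1{k+1}},\qquad\text{so that } h^{1/2}\le\varepsilon_0\le\varepsilon .
$$

For $E\in\mathbb R$ and $\Lambda\ge1$, let $\Pi_j^\Lambda=\mathbf 1_{[-\Lambda,\Lambda]}((P_j-E)/h)$. Given $\Lambda_1,\Lambda_2\ge1$, write $\Lambda_+$ for their maximum and $\Lambda_-$ for their minimum.

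A Hilbert–Schmidt operator $C$ defines a finite measure $A_1\times A_2\mapsto\|\mathbf 1_{A_2}(P_2)\,C\,\mathbf 1_{A_1}(P_1)\|_2^2$ on $\mathbb R^2$. Let $\mathfrak m_C$ be its image under $(E_1,E_2)\mapsto(E_2-E_1)/h$. Fubini's theorem gives
$$
h\Lambda\,\mathfrak m_C([-\Lambda,\Lambda])\le\int\|\Pi_2^\Lambda C\Pi_1^\Lambda\|_2^2\,dE, \tag{3.1}
$$
$$
\int\|\Pi_2^{\Lambda_2}C\Pi_1^{\Lambda_1}\|_2^2\,dE\le2h\Lambda_-\,\mathfrak m_C([-2\Lambda_+,2\Lambda_+])\le2h\Lambda_-\|C\|_2^2. \tag{3.2}
$$
For $\alpha\in C_0^\infty(\mathbb R)$, let $\hat\alpha(\lambda)=\int e^{it\lambda}\alpha(t)\,dt$ and
$$
Q_\alpha(C)=\int\alpha(t)\operatorname{Tr}\big(C^*e^{itP_2/h}Ce^{-itP_1/h}\big)\,dt=\int\hat\alpha\;d\mathfrak m_C .
$$

In the next two theorems, Assumptions 1–3 hold, $b\in C_0^\infty(p_1^{-1}(\operatorname{int}J))$, and
$$
B=\operatorname{Op}(b)+B',\qquad\|B'\|=O(h),\qquad\|B'\|_2=O(h^{1-n/2}). \tag{3.3}
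$$

**Theorem 4.** *For all $E\in\mathbb R$ and $\Lambda_1,\Lambda_2\ge1$,*
$$
\|\Pi_2^{\Lambda_2}B\Pi_1^{\Lambda_1}\|\lesssim\varepsilon\,(\Lambda_1\Lambda_2)^{1/2}, \tag{3.4}
$$
$$
\int\|\Pi_2^{\Lambda_2}B\Pi_1^{\Lambda_1}\|_2^2\,dE\lesssim\varepsilon_0^2\,\Lambda_1\Lambda_2\,h^{1-n}|\log h|. \tag{3.5}
$$

**Theorem 5.** *For $\alpha\in C_0^\infty(\mathbb R)$ one has $Q_\alpha(B)=O(\varepsilon_0^2h^{-n})$. Under Assumption 4,*
$$
Q_\alpha(B)=(2\pi h)^{-n}\varepsilon_0^2\Big(2\alpha(0)\int|b|^2\,d\mu+o(1)\Big). \tag{3.6}
$$

### 3.2. Outline of the proofs and first reductions

For transversal potentials we use known bounds on oscillatory integral operators. For tangential potentials we remove $B$ by a commutator, except in a thin tube around $S_i$, and we estimate the time spent in the tube. Theorem 5 then follows from a short-time computation, once glancing and returning trajectories have been shown to be negligible.

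We have $\|B\|\lesssim1$ and $\|B\|_2^2\lesssim h^{-n}$. So Theorem 4 follows from (3.2) when $\Lambda_+\ge1/h$, and we assume $\Lambda_+\le1/h$ from now on. The term $B'$ satisfies both estimates, so we take $B=\operatorname{Op}(b)$. We shall use the identity
$$
\operatorname{Op}(Wa)=(P_2-E)\operatorname{Op}(a)-\operatorname{Op}(a)(P_1-E)-[P_1,\operatorname{Op}(a)]. \tag{3.7}
$$
If $W\neq0$ on $\operatorname{supp}b$, the choice $a=b/W$ and (3.2) give
$$
\|\Pi_2^{\Lambda_2}B\Pi_1^{\Lambda_1}\|\lesssim h\Lambda_+,\qquad\int\|\Pi_2^{\Lambda_2}B\Pi_1^{\Lambda_1}\|_2^2\,dE\lesssim(h\Lambda_+)^2\Lambda_-h^{1-n}. \tag{3.8}
$$
These bounds imply (3.4) and (3.5).

By a partition of unity, it remains to prove Theorem 4 for $b$ supported in a small ball $\mathcal O$ centred at a point $\rho_0\in\mathcal V$ over some $S_i$. In §3.3 and §3.4 we replace $k$ and $m$ by their local values $k_i$ and $m^*_{\rho_0}$, also in the definitions of $\varepsilon_0$ and $\varepsilon$. This only strengthens the estimates.

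We also need a short-time representation. The family $\mathcal U(t)=e^{itP_2/h}e^{-itP_1/h}$ solves $hD_t\,\mathcal U=(e^{itP_2/h}We^{-itP_2/h})\,\mathcal U$. For small $|t|$, Egorov's theorem and the WKB construction of propagators [Zw, Ch. 10–11] give
$$
e^{itP_2/h}Be^{-itP_1/h}u(x)=(2\pi h)^{-n/2}\int e^{i\Phi(t,x,\eta)/h}a(t,x,\eta;h)\,\hat u(\eta)\,d\eta \tag{3.9}
$$
modulo $O(h^\infty)$ in trace norm. Here $\hat u$ is the unitary semiclassical Fourier transform. The amplitude $a$ is a classical symbol, supported within $O(|t|)$ of $\operatorname{supp}b$ and equal to $b$ at $t=0$. The phase satisfies
$$
\partial_t\Phi=W\big(\kappa_2^t(x,\partial_x\Phi)\big),\qquad\Phi|_{t=0}=x\cdot\eta. \tag{3.10}
$$

### 3.3. Transversal potentials (Proof of Theorem 4 for $k=1$)

Consider an operator with kernel $h^{-n/2}e^{i\Psi(X,\eta)/h}\tilde a(X,\eta;h)$, where $\Psi$ is real and $\tilde a$ is bounded in $C_0^\infty(\mathbb R^{2n})$. Its $L^2$ norm is:

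- $O(1)$ if the two projections of its canonical relation are local diffeomorphisms (Hörmander's theorem);
- $O(h^{-1/6})$ if both projections have at most Whitney fold singularities [PS];
- $O(h^{-1/4})$ if one of them has at most Whitney fold singularities [GS].

These bounds are uniform over compact smooth families of phases.

Choose $\alpha\ge0$ with small support around $0$, so that $\hat\alpha\ne0$ on $[-1,1]$. Set
$$
B_\tau=\int\alpha(t)e^{-it\tau/h}\,e^{itP_2/h}Be^{-itP_1/h}\,dt .
$$
We claim that, uniformly in $\tau\in\mathbb R$,
$$
\|B_\tau\|\lesssim\varepsilon,\qquad\|B_\tau\|_2^2\lesssim h^{1-n}. \tag{3.11}
$$
For $\tau$ outside a small neighbourhood of $0$, integration by parts in $t$ gives $B_\tau=O(h^\infty)$.

For small $\tau$, assume that $\partial_{x_1}W(\rho_0)\neq0$, insert (3.9), and take the Fourier transform in $x_1$. At $t=0$, the Hessian of $\Phi-t\tau-x_1\xi_1$ in $(t,x_1)$ has determinant $-(\partial_{x_1}W)^2\ne0$. Apply stationary phase in these two variables. Up to unitary factors and $O(h^\infty)$, the operator $B_\tau$ becomes $h^{1/2}$ times an operator of the above form. This proves the Hilbert–Schmidt bound.

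Up to linear symplectic maps, the canonical relation is
$$
\{(\kappa_2^{-t}\rho,\ \kappa_1^{-t}\rho):\ W(\rho)=\tau,\ \rho\text{ near }\rho_0,\ |t|\text{ small}\}.
$$
The Jacobian of the projection $(t,\rho)\mapsto\kappa_j^{-t}\rho$ is a non-vanishing multiple of $H_{p_j}W(\rho)$. Where it vanishes, the kernel of the differential is spanned by $\partial_t+H_{p_j}$. The singularity is therefore a fold exactly when $H_{p_j}^2W\ne0$.

This gives $\|B_\tau\|\lesssim h^{1/2}$ if $m_{\rho_0}=1$, and $\|B_\tau\|\lesssim h^{1/3}$ if $m_{\rho_0}=2$. In all cases
$$
H_{p_1}^2W-H_{p_2}^2W=2|\nabla W|^2\ne0,
$$
so one projection has at most folds and $\|B_\tau\|\lesssim h^{1/4}$. This proves (3.11).

Let $A_1,A_2$ be intervals of length $h$, and let $\tau$ be the centre of $A_2$ minus that of $A_1$. Take a Schwartz function $\beta$ with $\hat\beta\hat\alpha=1$ on $[-1,1]$. The spectral theorem gives
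$$
\mathbf 1_{A_2}(P_2)B\mathbf 1_{A_1}(P_1)=\mathbf 1_{A_2}(P_2)\int\beta(t)e^{-it\tau/h}e^{itP_2/h}B_\tau e^{-itP_1/h}\,dt\;\mathbf 1_{A_1}(P_1)=O(\varepsilon).
$$
The operator in (3.4) is a matrix of $O(\Lambda_2)\times O(\Lambda_1)$ such blocks, which proves (3.4).

Next, $\|B_\tau\|_2^2=\int|\hat\alpha(\lambda-\tau/h)|^2\,d\mathfrak m_B(\lambda)$. So $\mathfrak m_B$ gives mass $O(h^{1-n})$ to every unit interval, and (3.2) yields (3.5). ∎

### 3.4. Tangential potentials (Proof of Theorem 4 for $k\ge2$)

Here $m=k\ell$, where $\ell=\max(\ell_1,\ell_2)$ and $\ell_j$ is the vanishing order of $t\mapsto s(\kappa_j^t\rho_0)$ at $0$. We take $\mathcal O$ so small that $|H_{p_j}^{\ell_j}s|$ is bounded below on the tripled ball $3\mathcal O$. Since $\{\nu,s\}\ne0$, we may also assume that $(s,\nu)$ are part of a coordinate system there. Fix a small $t_0>0$ with $\kappa_j^t(2\mathcal O)\subset3\mathcal O$ for $|t|\le t_0$.

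For $\sqrt h\le d\le1$, define the weights
$$
G_0=(1+|s|/d)^{-k},\qquad G_1=h\,(|\nu|+\sqrt h)\,(d+|s|)^{-k-1}.
$$
Write $|\rho-\rho'|_h=1+|\rho-\rho'|/\sqrt h$. Both weights are *temperate* on $3\mathcal O$, meaning that $G(\rho)\lesssim G(\rho')\,|\rho-\rho'|_h^{k+2}$. We write $y\in S(G)$ if $|\partial^\beta y|\le C_\beta h^{-|\beta|/2}G$ for all $\beta$. For use in §3.5, the symbol $b$ may now depend on a scale $\sigma$.

**Lemma 3.1.** *Suppose that $\operatorname{supp}b\subset\mathcal O$ and $|\partial^\beta b|\le C_\beta\sigma^{-|\beta|}$, where $h^{1/5}\le\sigma\le1$ and $h\le\sigma d^k$. Then, modulo $O(h^\infty)$ in Hilbert–Schmidt norm,*
$$
B=(P_2-E)\operatorname{Op}(a)-\operatorname{Op}(a)(P_1-E)+\operatorname{Op}(y),
$$
*where $d^ka\in S(G_0)$ and $y\in S(G_0+G_1)$ are supported in $\operatorname{supp}b$.*

*Proof.* Apply (3.7) with $a=(b/w)\,\phi(s)$, where $\phi(s)=(1-\chi(s/d))s^{-k}$. Then $d^ka$ and $b-Wa=b\chi(s/d)$ belong to $S(G_0)$. The symbol of $[P_1,\operatorname{Op}(a)]$ has the expansion
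$$
-ih\,\nu\,\phi'(s)\frac bw-2ih\,\phi(s)\,\xi\cdot\partial_x\frac bw-h^2\Delta_xa-\sum_{\beta\ne0}\frac{(-ih)^{|\beta|}}{\beta!}\,\partial_\xi^\beta a\;\partial^\beta V_1 .
$$
The first term is in $S(G_1)$. The second is in $S(h\sigma^{-1}d^{-k}G_0)\subset S(G_0)$. The third is in $S(G_0+G_1)$, because $d,\sigma\ge\sqrt h$.

The term of index $\beta$ is in $S((h/\sigma)^{|\beta|-1}G_0)$. The series therefore has an asymptotic sum in $S(G_0)$ supported in $\operatorname{supp}b$, and the remainder is $O(h^\infty)$ in the Schwartz class. ∎

Let $e_\rho$ be the normalized Gaussian coherent state centred at $\rho$. The map $\mathcal Tu(\rho)=(2\pi h)^{-n/2}\langle u,e_\rho\rangle$ is an isometry into $L^2(\mathbb R^{2n})$. For every $N$, for $y\in S(G)$ and for $|t|\le1$, one has
$$
|\langle\operatorname{Op}(y)e_{\rho'},e_\rho\rangle|\le C_N\sup_{\rho''\in\operatorname{supp}y}G(\rho'')\,|\rho-\rho''|_h^{-N}|\rho'-\rho''|_h^{-N}, \tag{3.12}
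$$
$$
|\langle e^{-itP_j/h}e_{\rho'},e_\rho\rangle|\le C_N\,|\rho-\kappa_j^t\rho'|_h^{-N}. \tag{3.13}
$$
The first bound follows by integration by parts, after rescaling to $h=1$. After the same rescaling, the second is the estimate of [Ta] for real Hamiltonians whose derivatives of order at least two are bounded.

**Lemma 3.2.** *Let $G$ be $G_0$ or $G_0+G_1$. Let $X\subset2\mathcal O$ contain the $h^{1/4}$-neighbourhood of $\operatorname{supp}b$, and put $\Theta=\mathbf 1_XG^{1/2}\mathcal T$. If $y\in S(G)$ is supported in $\operatorname{supp}b$, then $\operatorname{Op}(y)=\Theta^*Z\Theta$ with $\|Z\|\lesssim1$, modulo $O(h^\infty)$ in Hilbert–Schmidt norm. Moreover,*
$$
\|\Theta\Pi_j^\Lambda\|^2\lesssim\Lambda\sup_{\rho\in X}\int_{|t|\le t_0/\Lambda}G(\kappa_j^t\rho)\,dt, \tag{3.14}
$$
$$
\int\|\Theta\Pi_j^\Lambda\|_4^4\,dE\lesssim\Lambda^2h^{1-n}\int_{|t|\le t_0}\int_XG(\rho)\,G(\kappa_j^t\rho)\,d\rho\,dt, \tag{3.15}
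$$
$$
\int\|\Theta\Pi_j^\Lambda\|_2^2\,dE\lesssim\Lambda h^{1-n}\int_XG\,d\rho. \tag{3.16}
$$

*Proof.* Take $Z=\mathbf 1_XG^{-1/2}\,\mathcal T\operatorname{Op}(y)\mathcal T^*\,G^{-1/2}\mathbf 1_X$. It is bounded by (3.12), temperateness and Schur's test. By (3.12) again, the part of the kernel of $\mathcal T\operatorname{Op}(y)\mathcal T^*$ outside $X\times X$ is $O(h^\infty)$ in $L^2$.

Choose $\beta\in C_0^\infty((-t_0,t_0))$ with $\hat\beta\ge\mathbf 1_{[-1,1]}$. Then
$$
0\le\Theta\Pi_j^\Lambda\Theta^*\le\Lambda\int\beta(\Lambda t)\,e^{-itE/h}\,\Theta e^{itP_j/h}\Theta^*\,dt .
$$
By (3.13), the kernel of $\Theta e^{itP_j/h}\Theta^*$ is bounded on $X\times X$ by
$$
C_Nh^{-n}\,G(\rho)^{1/2}G(\rho')^{1/2}\,|\kappa_j^t\rho-\rho'|_h^{-N}.
$$
Schur's test with the test function $G^{1/2}$ gives (3.14). Since $\|\Theta\Pi_j^\Lambda\|_4^4=\|\Theta\Pi_j^\Lambda\Theta^*\|_2^2$, Plancherel's formula in $E$ gives (3.15). Finally, the left side of (3.16) equals $2h\Lambda\|\Theta\|_2^2=2h\Lambda(2\pi h)^{-n}\int_XG$. ∎

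Let $\mathcal J(X)$ be the maximum over $j$ of the double integral in (3.15) with $G=G_0$.

**Lemma 3.3.** *For $\rho\in2\mathcal O$,*
$$
\int_{|t|\le t_0}G_0(\kappa_j^t\rho)\,dt\lesssim d^{1/\ell},\qquad\int_{|t|\le t_0}G_1(\kappa_j^t\rho)\,dt\lesssim hd^{-k}.
$$
*Also $\int_{2\mathcal O}G_0\lesssim d$, and for $0<\sigma\le1$,*
$$
\mathcal J(2\mathcal O)\lesssim d^2\log\frac2d,\qquad\mathcal J\big(2\mathcal O\cap\{\sigma/4\le|\nu|\le4\sigma\}\big)\lesssim d^2\log\frac2\sigma .
$$

*Proof.* The derivative of order $\ell_j$ of $s(t)=s(\kappa_j^t\rho)$ is bounded away from $0$. Hence the set $\{|s(t)|\le r\}$ has measure $O(r^{1/\ell})$. Summing over $r=2^ld$ gives the first bound.

The function $s(t)$ has at most $\ell$ intervals of monotonicity, and $s'(t)=\nu(\kappa_j^t\rho)$. Therefore $\int|\nu|(d+|s|)^{-k-1}dt\lesssim d^{-k}$. As $\sqrt h\le d$, the second bound follows. The third holds because $k\ge2$.

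Next, $s\circ\kappa_j^t=s+t\nu+t^2e(t,\rho)$ with $e$ smooth. Integrating first in $\nu$ and then in $s$, we get
$$
\int_{2\mathcal O}G_0\,(G_0\circ\kappa_j^t)\,d\rho\lesssim d\min(1,d/|t|).
$$
This gives the bound for $\mathcal J(2\mathcal O)$, and the part $|t|\ge c\sigma$ of the last bound.

Finally, let $|t|\le c\sigma$ with $c$ small, and $\sigma/4\le|\nu|\le4\sigma$. Then one of $|s|$ and $|s\circ\kappa_j^t|$ is $\gtrsim\sigma|t|$. The integral in $\rho$ is thus $O(\sigma d\,(1+\sigma|t|/d)^{-k})$, and its integral in $t$ is $O(d^2)$. ∎

Suppose that the symbol $y$ of Lemma 3.1 lies in $S(G)$. Lemmas 3.1 and 3.2 and Hölder's inequality for Schatten norms then give
$$
\|\Pi_2^{\Lambda_2}B\Pi_1^{\Lambda_1}\|_r\lesssim(1+h\Lambda_+d^{-k})\,\|\Theta\Pi_1^{\Lambda_1}\|_{r'}\|\Theta\Pi_2^{\Lambda_2}\|_{r''},\qquad\frac1r=\frac1{r'}+\frac1{r''}. \tag{3.17}
$$
We have omitted the $O(h^\infty)$ terms. By (3.2), they remain negligible after integration in $E$.

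*Proof of (3.4).* Take $\sigma=1$, $X=2\mathcal O$, $G=G_0+G_1$ and $d^k=h\max(\varepsilon^{-1},\Lambda_+)$. Then $\sqrt h\le\varepsilon^\ell\le d\le1$, and the prefactor in (3.17) is at most $2$. By (3.14) and Lemma 3.3,
$$
\|\Theta\Pi_j^{\Lambda_j}\|^2\lesssim\min(1,\Lambda_jd^{1/\ell})+\Lambda_jhd^{-k}.
$$
If $\Lambda_+\le\varepsilon^{-1}$, then $d^{1/\ell}=hd^{-k}=\varepsilon$, and the right side is $O(\varepsilon\Lambda_j)$.

If $\Lambda_+>\varepsilon^{-1}$, then $d^{1/\ell}=\varepsilon(\varepsilon\Lambda_+)^{1/m}$ and $hd^{-k}=1/\Lambda_+$ are both at most $\varepsilon^2\Lambda_+$. The right side is then $O(1)$ for the larger window and $O(\varepsilon^2\Lambda_+\Lambda_-)$ for the smaller one. In both cases (3.17) gives (3.4). ∎

*Proof of (3.5).* Take $\sigma=1$, $X=2\mathcal O$ and $d^k=h\max(\varepsilon_0^{-1},\Lambda_+)$. Now $d\ge\varepsilon_0$, so $G_1\lesssim G_0$ and we may use $G=G_0$.

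If $\Lambda_+\le\varepsilon_0^{-1}$, then $d=\varepsilon_0$. The estimate follows from (3.17) with $r'=r''=4$, the Cauchy–Schwarz inequality in $E$, (3.15) and Lemma 3.3.

Otherwise $d=\varepsilon_0(\varepsilon_0\Lambda_+)^{1/k}\le\varepsilon_0^2\Lambda_+$. We use $\|\Theta\|\le1$ for the larger window and (3.16) for the smaller one. This bounds the integral by $C\Lambda_-h^{1-n}d$, which suffices. ∎

### 3.5. Asymptotics of the trace (Proof of Theorem 5)

We return to the global values of $k$ and $\varepsilon_0$. Fix $\alpha$, and define a seminorm $N$ by
$$
N(C)^2=(2\pi h)^n\varepsilon_0^{-2}\int|\hat\alpha|\,d\mathfrak m_C\ \lesssim\ h^n\varepsilon_0^{-2}\sup_{\Lambda\ge1}\Lambda^{-3}\,\mathfrak m_C([-\Lambda,\Lambda]). \tag{3.18}
$$
The Cauchy–Schwarz inequality gives
$$
(2\pi h)^n\varepsilon_0^{-2}\,|Q_\alpha(C+C')-Q_\alpha(C)|\le N(C')\big(2N(C)+N(C')\big). \tag{3.19}
$$
For operators with $\|C\|_2^2\lesssim h^{-n}$, the values $\Lambda\ge1/h$ contribute $O(h^2)$ to (3.18).

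We have $N(B')\to0$. By (3.1), also $N(\operatorname{Op}(b))\to0$ in two cases. The first is when $W\neq0$ on $\operatorname{supp}b$, by (3.8). The second is when $b$ is supported near an $S_i$ with $k_i<k$, by the local form of (3.5). We may therefore take $B=\operatorname{Op}(b)$, and cut $b$ off to any neighbourhood of $\mathcal V_k$.

In Steps 1 and 2 we assume, if $k\ge2$, that $|\nu|\ge\sigma_0>0$ on $\operatorname{supp}b$.

**Step 1: short times.** Use tubular coordinates $x=(s,x')$ with $x'\in S_i$, so that $dx=(1+O(s))\,ds\,dS(x')$. By (3.9), if $\alpha$ has small support around $0$,
$$
Q_\alpha(B)=(2\pi h)^{-n}\int\alpha(t)\,e^{i\Phi_0/h}\,\tilde a\;dt\,ds\,dS(x')\,d\eta+O(h^\infty).
$$
Here $\Phi_0=\Phi-x\cdot\eta$, and $\tilde a=|b|^2+O(h)$ at $t=s=0$. Since $\partial_x\Phi_0=O(t)$, equation (3.10) gives
$$
\Phi_0=H(t,s)+O\big((|t|+|s|)^{k+2}\big),\qquad H(t,s)=w\int_0^t(s+\tau\nu)^k\,d\tau,
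$$
with $w$ and $\nu$ evaluated at $(x',\eta)$.

The polynomial $H$ is homogeneous of degree $k+1$. If $k=1$ or $\nu\ne0$, its only critical point is the origin. Hence $|\nabla_{t,s}\Phi_0|\gtrsim(|t|+|s|)^k$ for $|t|,|s|\le t_1$, where $t_1>0$ depends on $\sigma_0$ but not otherwise on $b$.

Assume that the amplitude is supported in this square, and rescale $(t,s)$ by $\varepsilon_0$. Integration by parts shows that the shell of radius $2^l$ in the new variables contributes $O(2^{-l})$, uniformly in $h,x',\eta$. By dominated convergence, the integral in $(t,s)$ is
$$
\varepsilon_0^2\Big(\alpha(0)|b|^2\iint e^{iH}\,dt\,ds+o(1)\Big),
$$
where the last integral is oscillatory. For $\nu\ne0$, substitute $s'=s+t\nu$. Then $H=\frac{w}{(k+1)\nu}(s'^{\,k+1}-s^{k+1})$, and
$$
\iint e^{iH}dt\,ds=\frac1{|\nu|}\Big|\int_{\mathbb R}e^{\frac{iws^{k+1}}{(k+1)\nu}}ds\Big|^2=\frac{4c_k^2}{|\nu|}\,\Gamma\Big(\frac{k+2}{k+1}\Big)^2\Big(\frac{(k+1)|\nu|}{|w|}\Big)^{\frac2{k+1}}.
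$$
This is twice the density in (2.3). So (3.6) holds whenever $\operatorname{supp}\alpha\subset(-t_1,t_1)$, without Assumption 4.

For general $\alpha$, choose $\alpha_0\in C_0^\infty((-t_1,t_1))$ with $\hat\alpha_0\ge\mathbf 1_{[0,1]}$, and put
$$
\alpha_1(t)=\alpha_0(t)\sum_{l\in\mathbb Z}e^{-ilt}\sup_{[l,l+1]}|\hat\alpha| .
$$
Then $\alpha_1\in C_0^\infty((-t_1,t_1))$ and $\hat\alpha_1\ge|\hat\alpha|$. Consequently
$$
\limsup_{h\to0}N(\operatorname{Op}(b))^2\le2\alpha_1(0)\int|b|^2\,d\mu. \tag{3.20}
$$

**Step 2: returning trajectories.** Let $\alpha_2=\alpha\,(1-\chi(2t/t_1))$. Let $Z$ be the compact set of $\rho\in\operatorname{supp}b$ such that $\kappa_1^{-t}\rho=\kappa_2^{-t}\rho$ for some $t\in\operatorname{supp}\alpha_2$. Under Assumption 4, $\mu(Z\cap\mathcal V_k)=0$.

Given $\delta>0$, use smooth cutoffs to write $b=b'+b''+b'''$, where:

- $\operatorname{supp}b'$ is disjoint from $Z$;
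- $\int|b''|^2d\mu\le\delta$;
- $\operatorname{supp}b'''$ is disjoint from $\mathcal V_k$.

Computing the trace in coherent states and using (3.12)–(3.13), we find $Q_{\alpha_2}(\operatorname{Op}(b'))=O(h^\infty)$. So Step 1 gives (3.6) for $b'$. The term $b'''$ is negligible, and $b''$ is controlled by (3.20). Letting $\delta\to0$ in (3.19) proves (3.6) for $b$. This completes the proof when $k=1$.

**Step 3: glancing trajectories, $k\ge2$.** We claim that
$$
\limsup_{h\to0}N\big(\operatorname{Op}(b\,\chi(\nu/\sigma_0))\big)\lesssim\sigma_0^{\frac1{k+2}}, \tag{3.21}
$$
with a constant independent of $\sigma_0\in(0,1]$. We may assume that $b$ is supported in a ball $\mathcal O$ as in §3.4.

Let $\sigma$ run through the numbers $2^{-l}\sigma_0\ge h^{1/(2k+1)}$, $l\ge0$, and let $\sigma_*$ be the smallest. Then $b\chi(\nu/\sigma_0)=\sum_\sigma b_\sigma$, where
$$
b_{\sigma_*}=b\,\chi(\nu/\sigma_*),\qquad b_\sigma=b\,\big(\chi(\nu/\sigma)-\chi(2\nu/\sigma)\big)\quad(\sigma>\sigma_*).
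$$
For $b_\sigma$, choose $d=(h\sigma)^{1/(k+1)}$. The inequality $\sigma^{2k+1}\ge h$ gives all the hypotheses of Lemma 3.1, and $G_1\lesssim G_0$ on $\operatorname{supp}b_\sigma$.

Use $G=G_0$, with $X=2\mathcal O$ if $\sigma=\sigma_*$, and $X=2\mathcal O\cap\{\sigma/4\le|\nu|\le4\sigma\}$ otherwise. In both cases Lemma 3.3 gives $\mathcal J(X)\lesssim d^2\log(2/\sigma)$. Since $hd^{-k}\le1$, we obtain from (3.1), (3.17) and (3.15)
$$
\mathfrak m_{\operatorname{Op}(b_\sigma)}([-\Lambda,\Lambda])\lesssim\Lambda^3h^{-n}d^2\log(2/\sigma).
$$
This bound is trivial for $\Lambda\ge1/h$. Thus $N(\operatorname{Op}(b_\sigma))\lesssim\sigma^{1/(k+1)}\log^{1/2}(2/\sigma)$, and summing over $\sigma$ proves (3.21).

Steps 1 and 2 apply to $b(1-\chi(\nu/\sigma_0))$. For fixed $\sigma_0$, (3.20) and (3.21) give $N(B)=O(1)$, which implies the first assertion of Theorem 5. Letting $\sigma_0\to0$ in (3.19) gives (3.6), because $\mu(\{\nu=0\})=0$. ∎

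## 4. Resonance asymptotics

### 4.1. The effective matrix

Choose compact intervals $I\subset I_1\subset I_2\subset J$, each in the interior of the next. We may assume $L\ge10$. Set $\mathcal R_1=I_1+i[-Lh,Lh]$.

The projection $\Pi=\mathbf 1_{I_2}(P_1)$ has rank $O(h^{-n})$. Let $(\varphi_l)$ be an orthonormal basis of its range with $P_1\varphi_l=E_l\varphi_l$. Fix a real $\psi\in C_0^\infty(\operatorname{int}J)$ equal to $1$ near $I_2$, and put $B=U^*\psi(P_1)$. By the functional calculus [DS, Ch. 8–9], $B$ has the form (3.3) with $b=\overline U\psi(p_1)$. Moreover, $\psi(P_1)$ is $O(h^\infty)$ outside any neighbourhood of $K$.

By Assumption 2, there is $T>0$ such that trajectories in $p_2^{-1}(J)$ starting over $K$ are not over $K$ at any time $|t|\ge T$. Fix a real even $\alpha\in C_0^\infty(\mathbb R)$ equal to $1$ on $[-T,T]$.

We choose $R$ so large that the ball $\{|x|<R-1\}$ contains $\operatorname{supp}\chi_K$, as well as the projections of the sets $\kappa_2^t(p_1^{-1}(J))$ for $t$ in the convex hull of $\operatorname{supp}\alpha$. Then we fix $\theta$ small. The following non-trapping estimate is well known, and we recall its proof.

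**Lemma 4.1.** *For $z\in\mathcal R_1$, the resolvent $R_2(z)=(P_{2,\theta}-z)^{-1}$ exists. Both it and its adjoint are $O(h^{-1}):L^2\to H^2_h$.*

*Suppose that $E\in I_1$, and that $g=O(1)$ in $L^2$ is $O(h^\infty)$ on $\{|x|\ge R-1\}$. Then $R_2(E)g$ is microlocally $O(h^\infty)$ near each point of $p_2^{-1}(E)\cap\{|x|<R\}$ whose backward trajectory avoids $\operatorname{WF}_h(g)$.*

*Proof.* By Cauchy's estimates, the distortion changes $V_2$ by $o(1)\,\theta q(|x|/R)$ as $R\to\infty$. The imaginary part of the distorted kinetic energy is at most $-\theta q(|x|/R)|\xi|^2$. If $|x|\ge R$ and $\operatorname{Re}p_{2,\theta}\in J$, then $|\xi|$ is bounded below, by Assumption 2. Hence
$$
\operatorname{Im}p_{2,\theta}\le-c\,\theta\,q(|x|/R)\quad\text{on }\{\operatorname{Re}p_{2,\theta}\in J\}.
$$
So $P_{2,\theta}-z$ is elliptic, uniformly at infinity, outside $\{|x|\le R,\ p_2=\operatorname{Re}z\}$. Every backward trajectory from this set reaches the elliptic region.

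For a principal symbol with non-positive imaginary part, the propagation estimate [DZ, Theorem E.47] controls $u$ near a point by $u$ near any earlier point of its trajectory, together with $h^{-1}(P_{2,\theta}-z)u$ along the way. Combined with the elliptic estimate, it gives $\|u\|_{H_h^2}\lesssim h^{-1}\|(P_{2,\theta}-z)u\|$ and the microlocal assertion. Reversing time gives the same bound for the adjoint, and hence invertibility. ∎

Let $\Pi^\perp=1-\Pi$. The operator $\Pi^\perp(P_1-z)^{-1}$ is uniformly bounded $H_h^r\to H_h^{r+2}$ for $r=-1,0$, and $P_{1,\theta}-P_1$ is $O(\theta)$ in the opposite direction. By a Neumann series, $\Pi^\perp(P_{1,\theta}-z)\Pi^\perp$ has an inverse $R^\perp(z)$ on $\operatorname{Ran}\Pi^\perp$ with the same bounds. In particular,
$$
D(z):=h^2(U^*)_\theta\,R^\perp(z)\Pi^\perp\,U_\theta=O(h^2)\quad\text{on }L^2 .
$$

Write vectors as $(u_0+u^\perp,v)$ with $u_0\in\operatorname{Ran}\Pi$ and $u^\perp\in\operatorname{Ran}\Pi^\perp$. On $\operatorname{Ran}\Pi$ the distortion has an effect $O(h^\infty)$. The block of $P_\theta-z$ acting on $(u^\perp,v)$ is invertible, since $R_2D=O(h)$. Solving the corresponding two equations gives, modulo $O(h^\infty)\|u_0\|$,
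$$
v=-h(1-R_2D)^{-1}R_2Bu_0,\qquad u^\perp=-hR^\perp\Pi^\perp U_\theta v. \tag{4.1}
$$
The Schur complement on $\operatorname{Ran}\Pi$ is $F(z)=P_1-z-M(z)$. Here $M$ is holomorphic and
$$
M(z)=h^2\,\Pi B^*\big(R_2+R_2\,O(h^2)\,R_2\big)B\Pi+O(h^\infty)=O(h). \tag{4.2}
$$
The resonances in $\mathcal R_1$ are the zeros of $\det F$, with the same multiplicities [SZ].

For $E\in I_1$ with $|z-E|\le Lh$, set
$$
\omega_j=\big(1+(P_j-E)^2/h^2\big)^{-1/4},\qquad\mathcal K(z)=h^{-1}\omega_1M(z)\omega_1 .
$$
Then
$$
h^{-1}\omega_1F(z)\omega_1=h^{-1}\omega_1^2(P_1-z)-\mathcal K(z). \tag{4.3}
$$

**Proposition 4.2.** *Uniformly for such $z$ and $E$,*
$$
\|hR_2B\omega_1^2\|+\|\omega_1^2B^*hR_2\|\lesssim\varepsilon,\qquad\|\mathcal K(z)\|\lesssim\varepsilon^2|\log h|^2. \tag{4.4}
$$
*With the choice $E=\operatorname{Re}z$,*
$$
\int_{I_1}\sup_{|y|\le2h}\|\mathcal K(E+iy)\|_2^2\,dE\lesssim\varepsilon^2\varepsilon_0^2\,h^{1-n}|\log h|^5. \tag{4.5}
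$$

*Proof.* We have
$$
(P_2-E)\chi_KR_2=\chi_K+\big((z-E)\chi_K+[P_2,\chi_K]\big)R_2=O(1),
$$
and similarly for $R_2^*$. So $\omega_2^{-2}\chi_KhR_2$ and $hR_2\chi_K\omega_2^{-2}$ are uniformly bounded. By the three lines theorem, so is $Z=\omega_2^{-1}\chi_K\,hR_2\,\chi_K\omega_2^{-1}$.

Decompose both spectra dyadically in $|P_j-E|/h$. Then (3.4) gives $\|\omega_2^2B\omega_1^2\|\lesssim\varepsilon\sum(\Lambda_1\Lambda_2)^{-1/2}\lesssim\varepsilon$. Since $B=\chi_KB+O(h^\infty)$, the first estimate in (4.4) follows.

Let $Y=\omega_2B\omega_1$. There are $O(|\log h|)$ dyadic scales below $1/h$ on each side. Each corresponding block of $Y$ has norm $O(\varepsilon)$, by (3.4). Its squared Hilbert–Schmidt norm has integral $O(\varepsilon_0^2h^{1-n}|\log h|)$, by (3.5).

On the rest of the spectrum, $\omega_j=O(h^{1/2})$. In addition,
$$
\int_{I_1}\big(\|B\omega_1\|_2^2+\|\omega_2B\|_2^2\big)\,dE\lesssim h|\log h|\,\|B\|_2^2 .
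$$
It follows that
$$
\|Y\|\lesssim\varepsilon|\log h|,\qquad\int_{I_1}\|Y\|_2^2\,dE\lesssim\varepsilon_0^2h^{1-n}|\log h|^3 .
$$
By (4.2), $\mathcal K=\Pi Y^*ZY\Pi+\omega_1\Pi\,O(h)\,\Pi\omega_1$. Since $\int\|\omega_1\Pi\|_4^4\,dE=\pi h\operatorname{rank}\Pi$, both estimates on $\mathcal K$ follow. ∎

Put $M_l=\langle M(E_l)\varphi_l,\varphi_l\rangle$ for $E_l\in I_1$. By (4.2) and (4.4) with $E=E_l$,
$$
M_l=h^2\langle R_2(E_l)B\varphi_l,B\varphi_l\rangle+O(h^2\varepsilon^2). \tag{4.6}
$$

### 4.2. Location of the resonances (Proof of (2.1))

Let $z\in\mathcal R_1$ be a resonance and $E=\operatorname{Re}z$. The first operator on the right of (4.3) is bounded below by $c\min(1,\min_l|E_l-z|/h)$. As $F(z)$ is not invertible, (4.4) gives the second estimate in (2.1).

Let $\mathbf u=(u_0+u^\perp,v)$ be an eigenvector of $P_\theta$ with $\|u_0\|=1$. Since $(P_1-z)u_0=M(z)u_0=O(h)$, we have $\|\omega_1^{-2}u_0\|\lesssim1$. By (4.1) and (4.4), $\|v\|\lesssim\varepsilon$. The equations then give $\|v\|_{H_h^2}+\|u^\perp\|_{H_h^2}\lesssim\varepsilon$. Also, $u_0=O(h^\infty)$ near $\operatorname{supp}\nabla\chi_K$.

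Since $P_\theta=P$ near $\operatorname{supp}\chi_K$, we obtain
$$
2|\operatorname{Im}z|\,\langle\chi_K\mathbf u,\mathbf u\rangle=\big|\langle[\chi_K,P]\mathbf u,\mathbf u\rangle\big|\lesssim h\varepsilon^2 .
$$
Finally $\langle\chi_K\mathbf u,\mathbf u\rangle\to1$, which proves the first estimate in (2.1). ∎

### 4.3. A trace formula (Proof of (2.2) and of Theorem 2)

Let $f\in C_0^\infty(\operatorname{int}I_1)$ be real. For $e\in\{0,1\}$ and a large fixed integer $N_0$, put
$$
f_e(E+iy)=\chi(y/h)\sum_{r=0}^{N_0}(-1)^rf^{(2r)}(E)\frac{y^{2r+e}}{(2r+e)!}.
$$
With $\Delta=\partial_E^2+\partial_y^2$, we have $\Delta f_e=O(h^{2N_0})$ for $|y|\le h$, and $\Delta f_e=O(h^{e-2})$ everywhere.

**Proposition 4.3.** *With the first sum taken over the resonances in $\mathcal R_1$,*
$$
\sum_zf_e(z)=\sum_l\Big(f_e(E_l)-2\operatorname{Re}\big(M_l\,\partial_zf_e(E_l)\big)\Big)+O\big(h^{e-n}\varepsilon_0^2\varepsilon^2|\log h|^5\big). \tag{4.7}
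$$
*The number of these resonances with $\operatorname{Re}z\in\operatorname{supp}f$ is $O(h^{-n-1}|\log h|)$.*

*Proof.* On $\operatorname{Ran}\Pi$, let $A(z)=(P_1-z)^{-1}M(z)$ and
$$
\mathcal G(z)=\log|\det(1-A(z))|+\operatorname{Re}\operatorname{Tr}A(z).
$$
We have $\det(1-A)=\det F/\prod_l(E_l-z)$. The function $\operatorname{Tr}A$ is meromorphic, with polar terms $-M_l/(z-E_l)$. In the sense of distributions, $\Delta\log|z|=2\pi\delta$ and $\Delta(1/z)=4\pi\partial_z\delta$. Hence the difference of the two sums in (4.7) equals
$$
\frac1{2\pi}\iint\mathcal G\,\Delta f_e\,dE\,dy .
$$

For $h\le|y|\le2h$, the matrix $A$ is similar to $h\omega_1^{-2}(P_1-z)^{-1}\mathcal K(z)$, and the factor in front of $\mathcal K$ is bounded. Since $\|\mathcal K\|\to0$, expanding the logarithm gives $|\mathcal G|\lesssim\|\mathcal K\|_2^2$. By (4.5), this region contributes the error in (4.7).

For $|y|\le h$, it suffices to bound the $L^1$ norm of $\mathcal G$ by a fixed power of $1/h$, because $N_0$ is arbitrary. This is clear for $\operatorname{Tr}A$ and for $\sum_l\log|E_l-z|$.

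The subharmonic function $\log|\det F|$ is at most $Ch^{-n}$ on $\mathcal R_1$. On the line $y=h$ we have $\|F^{-1}\|\lesssim1/h$ by (4.3), so there it is at least $-Ch^{-n}|\log h|$. Apply the sub-mean value inequality on $O(1/h)$ discs of radius $4h$, centred on this line at spacing $h$. This bounds its $L^1$ norm on $\operatorname{supp}f_e$ by $Ch^{1-n}|\log h|$. Jensen's formula on the same discs, together with (2.1), gives the bound on the number of zeros. ∎

Take $e=0$. At a resonance, $f_0(z)=f(\operatorname{Re}z)+O(h^2)$. Also $M_l=O(h)$. By Proposition 4.3 and the Weyl law for $P_1$,
$$
\sum_zf(\operatorname{Re}z)=\operatorname{Tr}f(P_1)+o(h^{-n})=(2\pi h)^{-n}\Big(\int f(p_1)\,dx\,d\xi+o(1)\Big).
$$
Each level set of $p_1$ meets each fibre in a Lebesgue null set. It is therefore null both for $dx\,d\xi$ and for $\mu$. Approximating $\mathbf 1_I$ from above and below gives (2.2), and Theorem 1 is proved.

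Now take $e=1$. Then $f_1(E_l)=0$ and $\partial_zf_1(E_l)=-\frac i2f(E_l)$. At each of the $O(h^{-n})$ resonances concerned, $f_1(z)=f(\operatorname{Re}z)\operatorname{Im}z+O(h^3)$. By (4.6) and (4.7),
$$
\sum_zf(\operatorname{Re}z)\,|\operatorname{Im}z|=h^2\sum_lf(E_l)\operatorname{Im}\langle R_2(E_l)B\varphi_l,B\varphi_l\rangle+o(h^{1-n}\varepsilon_0^2). \tag{4.8}
$$

To evaluate the right side, let $E=E_l$ and $g=B\varphi_l$, and set
$$
v=\frac ih\int_0^\infty\alpha(t)e^{-it(P_2-E)/h}g\,dt,\qquad g'=\int_0^\infty\alpha'(t)e^{-it(P_2-E)/h}g\,dt .
$$
Then $(P_2-E)v=g+g'$. By the choice of $R$, both $v$ and $g'$ are $O(h^\infty)$ for $|x|\ge R-1$. Thus $R_2(E)g=v-R_2(E)g'+O(h^\infty)$.

The vector $g'$ is a Schwartz function of $(P_2-E)/h$ applied to $g$. By this fact and Egorov's theorem, $\operatorname{WF}_h(g')$ consists of points $\kappa_2^t\rho$ with $t\ge T$, $p_2(\rho)=E$ and $\rho$ over $K$. The forward trajectories of these points never lie over $K$.

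Lemma 4.1 and ellipticity therefore give $\langle R_2(E)g',g\rangle=O(h^\infty)$, uniformly in $l$ by compactness. Since $\alpha$ is real and even,
$$
\operatorname{Im}\langle R_2(E)g,g\rangle=\frac1{2h}\int_{\mathbb R}\alpha(t)\,\langle e^{it(P_2-E)/h}g,g\rangle\,dt+O(h^\infty).
$$

Let $f=\tilde f^{\,2}$ with $\tilde f$ real and smooth. The main term of (4.8) is then $\frac h2Q_\alpha(U^*\tilde f(P_1))+O(h^\infty)$. By Theorem 5, it is $O(h^{1-n}\varepsilon_0^2)$. Under Assumption 4 it equals
$$
(2\pi h)^{-n}h\varepsilon_0^2\Big(\int f(p_1)|U|^2\,d\mu+o(1)\Big).
$$
Approximating $\mathbf 1_I$ from above and below by such $f$ proves Theorem 2. ∎

### 4.4. Precise widths in dimension one (Proof of Theorem 3)

For a simple well, the Bohr–Sommerfeld rule [Ya] shows that the $E_l$ are simple and at mutual distance at least $2ch$, for some $0<c<1$. Fix $E=E_l\in I$ and $\varphi=\varphi_l$, and let $|z-E|\le ch$.

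On the orthogonal complement of $\varphi$, the operator (4.3) has a uniformly bounded inverse. We take a second Schur complement, onto $\varphi$. It shows that the resonances in the disc are the zeros of a holomorphic function
$$
E-z-\langle M(z)\varphi,\varphi\rangle+O(h\|\mathcal K\|^2).
$$
By (4.4), the remainder is $O(h\varepsilon^4|\log h|^4)$ and $\langle M(z)\varphi,\varphi\rangle=O(h\varepsilon^2|\log h|^2)$. Rouché's theorem gives exactly one zero $z_h(E)$, and $z_h(E)-E=O(h\varepsilon^2|\log h|^2)$.

By Cauchy's estimate, $\partial_z\langle M(z)\varphi,\varphi\rangle=O(\varepsilon^2|\log h|^2)$ for $|z-E|\le ch/2$. Hence
$$
z_h(E)=E-M_l+O(h\varepsilon^4|\log h|^4).
$$
We have $\chi_KR_2(E)\chi_K=\chi_K(P_2-E-i0)^{-1}\chi_K$ and $h\le\varepsilon^2$. So (4.6) gives (2.5).

Suppose now that there is no glancing point. For each trajectory $\gamma\subset p_2^{-1}(E)$, the scalar WKB–Maslov construction gives a function $\psi_\gamma$ microlocalized on $\gamma$, with $(P_2-E)\psi_\gamma=O(h^\infty)$ on bounded sets. Microlocally away from turning points, and after multiplying $\varphi$ by a constant of modulus one,
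$$
\psi_\gamma=|2\xi_2|^{-1/2}e^{i\mathcal S_2/h}(1+O(h)),\qquad\varphi=\mathcal A'(E)^{-1/2}|2\xi_1|^{-1/2}e^{i\mathcal S_1/h}(1+O(h)).
$$
The remainders are $O(h)$ together with all their derivatives.

Take a real $\chi_1\in C_0^\infty((-R,R))$ equal to $1$ near an interval containing $\operatorname{supp}\chi_K$ and the turning points of $p_2$, enlarging $R$ if necessary. Let $v=R_2(E)g$, with $g=\chi_KU^*\varphi$. By Lemma 4.1, over $\operatorname{supp}\chi_1'$ the function $v$ is microlocalized on the outgoing ends of the trajectories. On the outgoing end of $\gamma$ it equals $a_\gamma\psi_\gamma$, for some constant $a_\gamma$.

This end contributes $-ih(1+O(h))$ to $\langle[\chi_1,P_2]\psi_\gamma,\psi_\gamma\rangle$. Integration by parts therefore gives, modulo $O(h^\infty)$,
$$
\langle g,\psi_\gamma\rangle=\langle[\chi_1,P_2]v,\psi_\gamma\rangle=-ih\,a_\gamma(1+O(h)),
$$
$$
2i\operatorname{Im}\langle g,v\rangle=\langle[\chi_1,P_2]v,v\rangle=-ih\sum_\gamma|a_\gamma|^2(1+O(h)).
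$$
It follows that
$$
h^2\operatorname{Im}\langle v,g\rangle=\frac h2(1+O(h))\sum_\gamma|\langle g,\psi_\gamma\rangle|^2+O(h^\infty).
$$

Only the crossing points on $\gamma$ contribute to $\langle g,\psi_\gamma\rangle$, up to $O(h^\infty)$. At such a point, $(\mathcal S_1-\mathcal S_2)'=W/(\xi_1+\xi_2)$ vanishes to order at most $m$. By van der Corput's lemma,
$$
\mathscr P_\rho=O(\varepsilon),\qquad\langle g,\psi_\gamma\rangle=\mathcal A'(E)^{-1/2}\sum_{\rho\in\gamma\cap\mathcal V}\mathscr P_\rho+O(h\varepsilon).
$$
Inserting this in (2.5) produces an additional error $O(h^2\varepsilon^2)=O(h\varepsilon^4)$. This proves (2.6). ∎
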